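\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.4cm,right=2.4cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introthm}{Theorem \ref{ThmMain}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Transfer Principle\\ for Stably Embedded Henselian Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

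\begin{document}
\maketitle

\begin{abstract}
Touchard proved that a benign Henselian valued field is stably embedded in an elementary extension exactly when the extension is separated and the residue field and value group are stably embedded in theirs. We give a short proof, which covers the uniform version, enrichments, and unramified fields with perfect residue field. It uses neither leading term structures nor quantifier elimination for short exact sequences. Instead, we apply Pas's theorem to one field equipped with two different angular components.
\end{abstract}

\tableofcontents

\section*{Introduction}

A model $M$ is stably embedded in an elementary extension $N$ when all types over $M$ realised in $N$ are definable. For valued fields, one expects this property to be governed by the residue field and the value group. Cubides and Delon \cite{CD16} confirmed this for algebraically closed valued fields, and showed that one more condition is needed: the extension has to be \emph{separated} (Definition \ref{DefSep}). Cubides and Ye \cite{CY19} treated real closed and $p$-adically closed valued fields. Touchard \cite{Tou} then obtained the general statement, for the valued fields that he calls \emph{benign}. These are the fields which are
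\begin{enumerate}
\item Henselian of residue characteristic $0$, or
\item algebraically closed, or
\item algebraically maximal and Kaplansky,
\end{enumerate}
with any additional structure on the residue field and on the value group. Our purpose is to give a simpler proof of his theorem.

\begin{introthm}[Touchard]
For an elementary extension $K\preceq L$ of benign valued fields, the following are equivalent:
\begin{enumerate}
\item $K$ is stably embedded in $L$;
\item $L/K$ is separated, $k_K$ is stably embedded in $k_L$, and $\Gamma_K$ is stably embedded in $\Gamma_L$.
\end{enumerate}
The same holds with `uniformly stably embedded' throughout.
\end{introthm}

If an angular component belongs to the language, $(2\Rightarrow1)$ is easy; see Rideau-Kikuchi \cite[Remark A.6]{Rid15} and \cite[Corollary 2.10]{Tou}. But an angular component defines new sets, and the difficulty is to do without it. In \cite{Tou}, the problem is first reduced to the leading term structure $\RV$. It is then reduced to the value group and the residue field with its quotients $k^\times/(k^\times)^n$, by the quantifier elimination of Aschenbrenner, Chernikov, Gehret and Ziegler for pure short exact sequences \cite{ACGZ}. The later work of Cubides, Hils and Ye on beautiful pairs \cite{CHY} goes through the same two structures.

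We need neither reduction. To prove stable embeddedness, it suffices to show that certain tuples $b,b'$ with the same type over $K$ have the same type over $L$. As the angular component is not in the language, we may use one to evaluate a formula at $b'$ and \emph{another} to evaluate it at $b$. We choose the second so that the two computations match. This prescribes it on a subgroup of the multiplicative group, and that subgroup turns out to be pure, so the choice can be made.

The proof of $(1\Rightarrow 2)$ also becomes shorter, since we only intersect balls in $K$ itself and need no spherical completeness for vector spaces. Apart from basic model theory, the whole proof rests on three standard results, all of which already appear in \cite{Tou}: pure-injectivity of saturated abelian groups, Kaplansky's description of maximal fields, and Pas's theorem with its version for Kaplansky fields.

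Several ingredients are borrowed. The expansion of polynomials along a separating basis comes from \cite{CD16}. The plan of obtaining separatedness from a maximal immediate extension and best approximations is that of \cite{Tou}, where Cubides and Hils are thanked for the ideas; see also \cite{HRK}. Proceeding one dimension at a time is in the spirit of Ingleton's Hahn--Banach theorem \cite{Ing}. Our comparison of types is related to the study of coheirs by Delon \cite{Del} and B\'elair \cite{Bel}, and to the domination arguments of \cite{HHM,EHS,Vic}. Pure-injectivity also underlies \cite{ACGZ}. The contribution here is the change of angular component in Proposition \ref{PropSuff}.

Section \ref{SecPrelim} collects the standard material, and Subsection \ref{SecBenign} proves Theorem \ref{ThmMain}. The rest of the paper is not needed for that theorem and deals with the two companion statements of \cite{Tou}. Subsection \ref{SecMixed} proves the one for unramified fields. Subsection \ref{SecNonElem} treats non-elementary pairs, for which \cite[Theorem 2.16]{Tou} offers two alternative hypotheses. We recover the case where $k_L^\times$ is divisible. When $\Gamma_K$ is only assumed pure in $\Gamma_L$, we obtain an amended statement. Appendix \ref{AppExample} shows that an amendment is necessary, at least for enriched residue fields.

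\section{Preliminaries}\label{SecPrelim}

Structures may have several sorts, and tuples are finite. We write $b\equiv_A b'$ when $b$ and $b'$ have the same type over $A$. Results of \cite{Tou} are numbered as in the arXiv version.

\subsection{Stable embeddedness}

Let $A$ be a subset of a structure $M$, with at least two elements in some sort. The \emph{trace} of a formula is the set of tuples from $A$ which satisfy it in $M$.

\begin{definition}
The set $A$ is \emph{stably embedded} in $M$ if every formula $\phi(x,a)$ with parameters in $M$ has the same trace as some formula $\psi(x,d)$ with parameters in $A$. It is \emph{uniformly} stably embedded if $\psi(x,z)$ can be chosen to depend on $\phi(x,y)$ only.
\end{definition}

Let $(M,A)$ be the expansion of $M$ by a predicate for $A$. Fix an infinite cardinal $\kappa$ at least as large as $M$ and its language, and call a set \emph{small} if its size is at most $\kappa$. The next lemma is standard. Its first part is a form of the characterisation of definable types by uniqueness of heirs \cite{LP}.

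\begin{lemma}\label{LemCrit}
Let $(\mathbb M,\mathbb A)$ be a $\kappa^+$-saturated elementary extension of $(M,A)$. Types are taken in $\mathbb M$, without the predicate.
\begin{enumerate}
\item[(a)] $A$ is stably embedded in $M$ if and only if $b\equiv_A b'$ implies $b\equiv_M b'$ for all tuples $b,b'$ from $\mathbb A$.
\item[(b)] $A$ is uniformly stably embedded in $M$ if and only if $\mathbb A$ is stably embedded in $\mathbb M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Formulas over $M$ with the same trace on $A$ have the same trace on $\mathbb A$, which gives one direction. Conversely, fix $\phi(x,a)$. By the hypothesis and saturation, there are finitely many formulas over $A$ whose truth values determine that of $\phi(x,a)$ on $\mathbb A$. A Boolean combination of them has the same trace as $\phi(x,a)$.

(b) The assertion that $\psi(x,z)$ serves for all instances of $\phi(x,y)$ is a sentence about the pair, which gives one direction. If $\mathbb A$ is stably embedded in $\mathbb M$, then by saturation finitely many formulas $\psi$ suffice for all instances of $\phi$. They can be merged into one, with additional parameters selecting among them. The resulting sentence descends to $(M,A)$.
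\end{proof}

We always take $(\mathbb M,\mathbb A)$ to be a special model whose cardinality has cofinality greater than $\kappa$, and call it a \emph{monster pair}. Then $\mathbb M$ and its restrictions to some of the sorts are $\kappa^+$-saturated, and in each of them an elementary map with small domain extends to an automorphism \cite[\S10.4]{Hod}.

\subsection{Abelian groups and valued fields}

A subgroup $H$ of an abelian group $G$ is \emph{pure} if $H\cap nG=nH$ for all $n$. This holds whenever $G/H$ is torsion-free.

\begin{fact}[see \cite{Che}]\label{FactPure}
An $\aleph_1$-saturated abelian group $A$ is pure-injective: if $H$ is a pure subgroup of an abelian group $G$, then every homomorphism $H\to A$ extends to $G$.
\end{fact}

We regard a valued field $K$ as a structure with sorts for the field, the residue field $k_K$ and the value group $\Gamma_K$ (with $\infty$ adjoined). We write $v$ for the valuation, $\OO_K$ for its ring and $\res$ for the residue map. By a \emph{ball} we mean any coset of an $\OO_K$-submodule of $K$.

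\begin{fact}[Krull, Kaplansky \cite{Kap}]\label{FactMax}
Every valued field has a maximal immediate extension. In a maximal valued field, every chain of balls has a common point.
\end{fact}

The usual statement is that pseudo-Cauchy sequences have pseudo-limits. Given a chain with no least member, take a well-ordered, strictly decreasing, coinitial subchain $(B_i)$ and points $x_i\in B_i\setminus B_{i+1}$. They form a pseudo-Cauchy sequence, and any pseudo-limit lies in every $B_i$.

\begin{definition}
A valued field is \emph{benign} if it belongs to one of the three classes in the introduction. Here \emph{Kaplansky} means that the residue characteristic is $p>0$, the value group is $p$-divisible, and the residue field has no finite extension of degree divisible by $p$. The residue field and the value group may each carry additional structure, including additional sorts, which we regard as part of $k_K$ and $\Gamma_K$ respectively.
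\end{definition}

An \emph{angular component} is a homomorphism $\ac:K^\times\to k_K^\times$ which agrees with $\res$ on $\OO_K^\times$; we put $\ac(0)=0$. By Fact \ref{FactPure}, every $\aleph_1$-saturated valued field has one.

\begin{fact}[Elimination of field quantifiers]\label{FactPas}
Fix one of the three classes, the characteristics and the language. Let $\phi(x,y,z)$ be a formula, with $x$ in the field, $y$ in the residue field and $z$ in the value group. There is a Boolean combination of formulas
\[
\theta\big(\ac P_1(x),\dots,\ac P_r(x),y\big)\qquad\text{and}\qquad \eta\big(vP_1(x),\dots,vP_r(x),z\big),
\]
with $P_i\in\mathbb Z[X]$, $\theta$ a formula of the residue field and $\eta$ a formula of the value group, which is equivalent to $\phi$ in every field of the class, for every angular component on that field.
\end{fact}

This is due to Pas \cite[Theorem 4.1]{Pas} in residue characteristic $0$. For algebraically maximal Kaplansky fields, it is due to B\'elair \cite{Bel} in equal characteristic and to Halevi and Hasson \cite[\S4]{HH} in general. Algebraically closed fields are included in these cases. The passage to additional structure is formal \cite[Proposition A.9]{Rid17}. We recall two classical consequences.

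\begin{corollary}\label{CorAKE}
Let $K$ be benign.
\begin{enumerate}
\item[(a)] Any maximal immediate extension $K'$ of $K$, with the same structure on the residue field and value group, is an elementary extension.
\item[(b)] A relation on $k_K$ which is definable with parameters in $K$ is definable with parameters in the structure $k_K$. The same holds for $\Gamma_K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $K'$ belongs to the same class as $K$. Both assertions may be checked in an $\aleph_1$-saturated elementary extension of the pair $(K',K)$. There $K$ has an angular component, which extends to $K'$ because $K'^\times=K^\times\OO_{K'}^\times$. Both assertions can now be read off from Fact \ref{FactPas}.
\end{proof}

\section{Stably embedded pairs of valued fields}

\subsection{Benign valued fields}\label{SecBenign}

\begin{definition}\label{DefSep}
An extension $L/K$ of valued fields is \emph{separated} if every finite-dimensional $K$-subspace of $L$ has a \emph{separating basis}, that is, a basis $(c_j)$ such that
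\[
v\Big(\sum_j a_jc_j\Big)=\min_j v(a_jc_j)\qquad\text{for all } a_j\in K.
\]
\end{definition}

Being a separating basis is a first order property in the pair $(L,K)$. Hence separatedness depends only on the theory of the pair.

\subsubsection{Separatedness is necessary}

\begin{proposition}\label{PropNec}
Let $K\preceq L$ be benign. If $K$ is stably embedded in $L$, then $L/K$ is separated.
\end{proposition}

\begin{proof}
By Fact \ref{FactMax} and Corollary \ref{CorAKE}(a), every definable chain of balls in $K$ has a common point.

We claim that for every finite-dimensional $K$-subspace $V$ of $L$ and every $x\in L$, the set $v(x+V)$ has a maximum, possibly $\infty$. This is clear for $V=0$. Let $V=W\oplus Kc$. By induction we may put $d(y)=\max v(y+W)$ for $y\in L$. Then $d(y+y')\geq\min(d(y),d(y'))$, and $d(\lambda y)=v(\lambda)+d(y)$ for $\lambda\in K$. So for $\mu\in K$ we have
\[
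B_\mu:=\{\lambda\in K \mid d(x+\lambda c)\geq d(x+\mu c)\}=\{\lambda\in K\mid v(\lambda-\mu)+d(c)\geq d(x+\mu c)\}.
\]
The first description shows that the sets $B_\mu$ form a chain, and the second that they are balls. Moreover,
\[
\lambda\in B_\mu\iff \exists w\in W\ \forall w'\in W\quad v(x+\lambda c+w)\geq v(x+\mu c+w').
\]
Write $w$ and $w'$ in a basis of $W$. The inequality becomes a relation on $K$, which is definable in $K$ by stable embeddedness, and the quantifiers range over $K$. Thus the chain is definable in $K$ and has a common point $\lambda$. Then $d(x+\lambda c)=\max v(x+V)$, which proves the claim.

Now let $V=W\oplus Kc$, where $W$ has a separating basis. By the claim, we may assume that $c$ has maximal valuation in $c+W$. For $w\in W$ and $\lambda\in K^\times$ we then have $v(w+\lambda c)\leq v(\lambda c)$, which forces $v(w+\lambda c)=\min(v(w),v(\lambda c))$. So adding $c$ gives a separating basis of $V$, and we conclude by induction.
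\end{proof}

\subsubsection{From $\Gamma$ and $k$ to the field}

\begin{proposition}\label{PropSuff}
Let $K\preceq L$ be benign, with $L/K$ separated. If $k_K$ is stably embedded in $k_L$ and $\Gamma_K$ in $\Gamma_L$, then $K$ is stably embedded in $L$.
\end{proposition}

\begin{proof}
Let $(\LL,\KK)$ be a monster pair for $(L,K)$. Write $\OO$, $k$, $\Gamma$ for the valuation ring, residue field and value group of $\LL$, and fix an angular component $\ac$ on $\LL$. Let $b\equiv_K b'$ be tuples from $\KK$. By Lemma \ref{LemCrit}(a), we have to show that $b\equiv_L b'$.

Choose a small $F\preceq\KK$ containing $K$ and $b$, and an elementary embedding $\sigma:F\to\KK$ over $K$ with $\sigma(b)=b'$. Apply Lemma \ref{LemCrit}(a) to the residue fields and to the value groups. It shows that the restrictions of $\sigma$ to $k_F$ and $\Gamma_F$ are elementary over $k_L$ and $\Gamma_L$ respectively. So they extend to automorphisms
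\[
\tau_k\in\Aut(k/k_L)\qquad\text{and}\qquad\tau_\Gamma\in\Aut(\Gamma/\Gamma_L).
\]

\emph{Step 1: the subgroup $H=\OO^\times L^\times F^\times$ is pure in $\LL^\times$.}
Let $c\in L^\times$, $e\in F^\times$ and $n\geq0$. Then:
\begin{equation}\tag{$\dagger$}\label{EqShift}
\text{if } v(ce)\in n\Gamma, \text{ there is } a\in K^\times \text{ such that } v(ca)\in n\Gamma \text{ and } v(e/a)\in n\Gamma.
\end{equation}
Indeed, some $y\in\KK^\times$ satisfies $v(cy)\in n\Gamma$, namely $e$. As $(L,K)\preceq(\LL,\KK)$, so does some $a\in K^\times$, and then $v(e/a)=v(ce)-v(ca)\in n\Gamma$. Note that replacing $(c,e)$ by $(ca,e/a)$ changes neither $ce$ nor $c\,\sigma(e)$.

Suppose that $x^n=uce$, with $x\in\LL^\times$, $n\geq 1$ and $u\in\OO^\times$. By \eqref{EqShift}, we may assume that $v(c)$ and $v(e)$ lie in $n\Gamma$. As $L$ and $F$ are elementary in $\LL$, they lie in $n\Gamma_L$ and $n\Gamma_F$ respectively. Hence $v(x)\in\Gamma_L+\Gamma_F$, that is, $x\in H$.

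\medskip
\emph{Step 2: there is an angular component $\ac'$ on $\LL$ such that}
\begin{equation}\label{EqAc}
\tau_k\big(\ac'(ce)\big)=\ac\big(c\,\sigma(e)\big)\qquad\text{for all } c\in L,\ e\in F.
\end{equation}
For $u\in\OO^\times$, $c\in L^\times$ and $e\in F^\times$, put
\[
\alpha(uce)=\res(u)\cdot\tau_k^{-1}\big(\ac(c\,\sigma(e))\big).
\]
The right-hand side is multiplicative in $(u,c,e)$. If $uce=1$, then by \eqref{EqShift} with $n=0$ we may assume that $c$ and $e$ are units, and the right-hand side is $\res(u)\res(c)\res(e)=1$. So $\alpha$ is a well-defined homomorphism $H\to k^\times$, equal to $\res$ on $\OO^\times$. By Step 1 and Fact \ref{FactPure}, it extends to $\LL^\times$. This extension is $\ac'$.

\medskip
\emph{Step 3: for every polynomial $P$ over $L$ and every tuple $e$ from the field $F$,}
\begin{equation}\label{EqPoly}
\tau_\Gamma\big(vP(e)\big)=vP(\sigma e)\qquad\text{and}\qquad\tau_k\big(\ac' P(e)\big)=\ac P(\sigma e).
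\end{equation}
Take a separating basis $(c_j)$ of the $K$-span of the coefficients of $P$, and write $P=\sum_j c_jQ_j$ with $Q_j\in K[X]$. Put $y_j=c_jQ_j(e)$ and $y_j'=c_j\,\sigma(Q_j(e))$. Since $(L,K)\preceq(\LL,\KK)$, the tuple $(c_j)$ is still separating over $\KK$, so
\[
vP(e)=\min_j v(y_j)\qquad\text{and}\qquad vP(\sigma e)=\min_j v(y'_j).
\]
We have $\tau_\Gamma(v(y_j))=v(y'_j)$ for every $j$. This gives the first equality, and shows that the two minima are attained on the same set $J$ of indices. As each sum has the valuation of its dominant terms,
\begin{equation}\label{EqSum}
\ac' P(e)=\sum_{j\in J}\ac'(y_j)\qquad\text{and}\qquad \ac P(\sigma e)=\sum_{j\in J}\ac(y'_j).
\end{equation}
The second equality now follows from \eqref{EqAc}.

\medskip
To conclude, let $\phi(x,a)$ be a formula with parameters in $L$, and put it in the form given by Fact \ref{FactPas}. Evaluate $\phi(b,a)$ by means of $\ac'$, and $\phi(b',a)$ by means of $\ac$. By \eqref{EqPoly} and the choice of $\tau_k$, this automorphism carries the arguments of each formula $\theta$ in the first evaluation to its arguments in the second. The automorphism $\tau_\Gamma$ does the same for each formula $\eta$. So $\phi(b,a)$ and $\phi(b',a)$ have the same truth value.
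\end{proof}

\begin{theorem}[{\cite[Theorem 2.17]{Tou}}]\label{ThmMain}
For an elementary extension $K\preceq L$ of benign valued fields, the following are equivalent:
\begin{enumerate}
\item $K$ is stably embedded in $L$;
\item $L/K$ is separated, $k_K$ is stably embedded in $k_L$, and $\Gamma_K$ is stably embedded in $\Gamma_L$.
\end{enumerate}
The same holds with `uniformly stably embedded' throughout.
\end{theorem}

\begin{proof}
Proposition \ref{PropSuff} is $(2\Rightarrow1)$. Assume (1). The extension is separated by Proposition \ref{PropNec}. The trace on $k_K$ of a relation definable in $k_L$ is definable in $K$, hence in $k_K$ by Corollary \ref{CorAKE}(b). As $k_K\preceq k_L$, this says that $k_K$ is stably embedded in $k_L$. The value group is treated in the same way.

For the uniform version, apply this equivalence to a monster pair $(\LL,\KK)$, which is separated if and only if $(L,K)$ is. Then use Lemma \ref{LemCrit}(b) for the valued fields, the residue fields and the value groups.
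\end{proof}

\subsection{Unramified fields of mixed characteristic}\label{SecMixed}

In this subsection, valued fields are Henselian of characteristic $(0,p)$, the residue field is perfect, and $v(p)$ is the least positive value. The ring $\OO_K/p^n\OO_K$ is then canonically isomorphic to the ring $W_n(k_K)$ of Witt vectors of length $n$, which is interpretable in $k_K$. These isomorphisms give a ring homomorphism $\res_\omega:\OO_K\to W(k_K)$, compatible with embeddings.

An angular component now means a homomorphism $\ac:K^\times\to W(k_K)^\times$ which agrees with $\res_\omega$ on $\OO_K^\times$ and sends $p$ to $1$. In other words, it is a compatible system of angular components modulo the $p^n$, normalised at $p$.

\begin{fact}[{B\'elair \cite[\S5]{Bel}}]\label{FactBel}
Fact \ref{FactPas} holds for this class, with each $\ac P_i(x)$ replaced by finitely many of its Witt coordinates.
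\end{fact}

\begin{theorem}[{\cite[Theorem 2.22]{Tou}}]\label{ThmMixed}
Both versions of Theorem \ref{ThmMain} hold for elementary extensions of unramified Henselian fields of mixed characteristic with perfect residue field.
\end{theorem}

\begin{proof}
Repeat the proofs of Corollary \ref{CorAKE} and of Subsection \ref{SecBenign}, using Fact \ref{FactBel}, with $\res_\omega$ in place of $\res$ and with $\tau_k$ acting on $W(k)$ coordinatewise. Two points need checking.

First, in an $\aleph_1$-saturated field, a homomorphism $H\to W(k)^\times$ extends to $G\supseteq H$ whenever $G/H$ is torsion-free. Indeed, $\Ext(G/H,\OO^\times)=0$ by Fact \ref{FactPure}. The map $\res_\omega:\OO^\times\to W(k)^\times$ is onto by saturation, so $\Ext(G/H,W(k)^\times)=0$ as well. This provides $\ac$, starting from $H=\OO^\times p^{\mathbb Z}$, and it provides $\ac'$ in Step 2.

Second, \eqref{EqSum} changes. For $z\in\OO$, we have $\res_\omega(z)=p^m\ac(z)$ if $v(z)=m\,v(p)$ with $m\in\mathbb N$, and $\res_\omega(z)=0$ otherwise. Suppose that $v(\sum_j y_j)=\min_j v(y_j)=\gamma<\infty$. Dividing by a term of valuation $\gamma$ and applying $\res_\omega$, we get for any angular component
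\[
\ac\Big(\sum_j y_j\Big)=\sum_{j\in J}p^{m_j}\ac(y_j),
\]
where $J$ is the set of $j$ such that $v(y_j)=\gamma+m_jv(p)$ for some $m_j\in\mathbb N$. As $\tau_\Gamma$ fixes $v(p)$, the set $J$ and the integers $m_j$ are the same for $(y_j)$ and $(y'_j)$. So \eqref{EqPoly} follows as before.
\end{proof}

\subsection{Non-elementary pairs}\label{SecNonElem}

Let $L$ be benign and let $K$ be any valued subfield. The group $H$ of Step 1 may now fail to be pure, so we have to keep track of $n$-th powers.

Let $k_L^+$ be the structure $k_L$ together with the sorts $k_L^\times/(k_L^\times)^n$, for $n\geq1$, and their projections. If $x,y\in L^\times$ and $v(x)=n\,v(y)$, let $\rho_n(x)$ be the class of $\res(x/y^n)$ modulo $n$-th powers. It does not depend on $y$, and it is the class of $\ac(x)$ for any angular component. Put
\[
k_K^+=k_K\cup\{\rho_n(a)\mid n\geq 1,\ a\in K^\times,\ v(a)\in n\Gamma_L\},\qquad K^+=K\cup k_K^+\cup\Gamma_K.
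\]
The following corresponds to the conjunction of Theorem 2.8 and Proposition 2.12 of \cite{Tou}.

\begin{theorem}\label{ThmNonElem}
Let $L$ be benign and $L/K$ separated. Then $K^+$ is (uniformly) stably embedded in $L$, equipped with the sorts of $k_L^+$, if and only if $k_K^+$ is (uniformly) stably embedded in $k_L^+$ and $\Gamma_K$ in $\Gamma_L$.
\end{theorem}

\begin{proof}
We use Fact \ref{FactPure} in the following form: for any subgroup $H$ of $G$, a homomorphism $\alpha:H\to A$ extends to $G$ provided that $\alpha(H\cap nG)\subseteq nA$ for all $n$. Indeed, $A$ is then pure in $(A\oplus G)/\{(\alpha(h),-h)\mid h\in H\}$, and a retraction onto $A$ yields the extension. Work in a monster pair as before. The uniform version will again follow from Lemma \ref{LemCrit}(b).

$(\Leftarrow)$ Let $b\equiv_{K^+}b'$ be tuples from $\KK^+$, and take $\sigma\in\Aut(\LL/K^+)$ with $\sigma(b)=b'$. Let $F$ be the field generated over $K$ by the field entries of $b$. Both $F$ and $\sigma(F)$ lie in $\KK$. So Lemma \ref{LemCrit}(a) gives $\tau_k\in\Aut(k^+/k_L^+)$ and $\tau_\Gamma\in\Aut(\Gamma/\Gamma_L)$ which agree with $\sigma$ on $k_F^+$, on $\Gamma_F$ and on the other entries of $b$.

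The proof of Proposition \ref{PropSuff} now applies, except for the purity of $H$, which served only to extend $\alpha$. Suppose that $x^n=uce$. By \eqref{EqShift}, we may assume that $v(c),v(e)\in n\Gamma$. The class of $\alpha(x^n)$ modulo $n$-th powers is then
\[
\rho_n(u)\cdot\tau_k^{-1}\big(\rho_n(c)\,\rho_n(\sigma e)\big)=\rho_n(u)\rho_n(c)\rho_n(e)=\rho_n(x^n)=1.
\]
So $\alpha$ still extends.

$(\Rightarrow)$ Let $\beta,\beta'$ be tuples from $k_\KK^+$ with $\tau(\beta)=\beta'$ for some $\tau\in\Aut(k^+/k_K^+)$. Put $\alpha(ua)=\res(u)\,\tau^{-1}(\ac(a))$ for $u\in\OO^\times$ and $a\in K^\times$. This is well defined because $\tau$ fixes $k_K$. It sends $n$-th powers of elements of $\LL^\times$ to $n$-th powers because $\tau$ fixes the classes $\rho_n(a)$. So it extends to an angular component $\ac'$ with $\tau\circ\ac'=\ac$ on $K$. By Fact \ref{FactPas}, $\beta\equiv_{K^+}\beta'$ in $\LL$. By Lemma \ref{LemCrit}(a), $\beta$ and $\beta'$ have the same type over $k_L^+$, and by the same lemma $k_K^+$ is stably embedded in $k_L^+$. For the value group the argument is the same, with $\ac'=\ac$.
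\end{proof}

If $k_L^\times$ is divisible, the new sorts are trivial. We obtain that case of \cite[Theorem 2.16]{Tou}, with $K$ regarded as a three-sorted substructure. If $\Gamma_K$ is pure in $\Gamma_L$, then $k_K^+$ consists of $k_K$ and its images in the groups $k_L^\times/(k_L^\times)^n$. In \cite{Tou} these images are discarded by appeal to Remark 1.10 of that paper. This is legitimate for elementary pairs, but not in general, as we now show.

\appendix
\section{A non-elementary pair for which transfer fails}\label{AppExample}

\begin{proposition}
There are an enriched field $\ell$ of characteristic $0$ and a stably embedded subfield $k_0$ such that $K=k_0((t^{\mathbb R}))$ is not stably embedded in $L=\ell((t^{\mathbb R}))$.
\end{proposition}

Here $L$ is benign and $\Gamma_K=\Gamma_L$. The extension is separated by the proof of Proposition \ref{PropNec}, since in the maximal field $K$ every chain of balls has a common point. The example uses an enrichment, as the definition of benign theories in \cite{Tou} permits. We do not decide whether there is an example without one.

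\begin{proof}
Let $I=I_0\sqcup I_1$ with both parts uncountable, and let $G$ be the group of finitely supported permutations of $I$. With independent indeterminates $x_i$, $u_i$, $a_J$, put
\[
\ell=\mathbb Q\big(x_i,\ u_i^{q},\ a_J \mid i\in I,\ q\in\mathbb Q,\ J\in G\cdot I_1\big).
\]
The group $G$ acts on $\ell$ through the indices. Enrich $\ell$ by all $G$-invariant relations. A set $X$ is then definable over a tuple $d$ exactly when it is invariant under the stabiliser $G_d$: such a set is the fibre at $d$ of the relation $G\cdot(X\times\{d\})$. Put $z_i=x_i$ for $i\in I_0$ and $z_i=x_iu_i$ for $i\in I_1$, and let $k_0=\mathbb Q(z_i\mid i\in I)$.

\emph{The field $k_0$ is stably embedded in $\ell$.} Let $X\subseteq\ell^m$ be definable over a tuple $a$. There is a finite $S\subseteq I$ such that $a$ is fixed by every $g\in G$ which fixes $S$ pointwise and preserves $I_1$. Let $d=(z_i)_{i\in S}$, so that $G_d$ is the pointwise stabiliser of $S$.

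Suppose that $g\in G_d$ and that both $b$ and $gb$ lie in $k_0^m$. An element of $k_0$ which depends on $x_i$ depends on $u_i$ exactly when $i\in I_1$. Hence $g$ respects the partition of $I$ on the finite set formed by $S$ and the indices on which $b$ depends. On that set, $g$ agrees with some $g'\in G$ which preserves $I_1$. Then $g'b=gb$ and $g'a=a$, so $b\in X$ if and only if $gb\in X$. Therefore $X$ has the same trace on $k_0$ as the $d$-definable set $G_d\cdot(X\cap k_0^m)$.

\emph{The field $K$ is not stably embedded in $L$.} The set
\[
Y=\{y\in L^\times\mid \rho_2(y)\text{ is the class of } x_j\text{ for some } j\in I_1\}
\]
is definable over $a_{I_1}$. In $\ell$, each $u_i$ is a square, while $x_i/x_j$ is not a square for $i\neq j$. So for any $r\in\mathbb R$, we have $z_it^r\in Y$ if and only if $i\in I_1$.

Consider finitely many parameters from $K$. They involve only countably many indices and countably many exponents. Choose $i\in I_0$ and $j\in I_1$ outside these indices, and let $g$ be their transposition. Choose a $\mathbb Q$-linear map $\chi:\mathbb R\to\mathbb Q$ which vanishes on these exponents and has $\chi(r)=1$ for some $r$. Then
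\[
\sum_s c_st^s\longmapsto\sum_s g(c_s)\,u_j^{\chi(s)}\,t^s
\]
is an automorphism of $L$, inducing $g$ on $\ell$ and the identity on $\mathbb R$. It fixes the parameters, and it sends $z_it^r\in K\setminus Y$ to $z_jt^r\in K\cap Y$. So no set definable over $K$ has the same trace as $Y$.
\end{proof}

\end{document}
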